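\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\Or}{\mathcal{O}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{Uniform Long-Wavelength Asymptotics of Mode-Coupling Theory at Localization Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The wave-number-dependent mode-coupling equations for a tracer in a frozen matrix are solved near the localization transition, in all dimensions $d\ge3$ and with an error bound that is uniform in the infrared cutoff. The density correlator and the mean-squared displacement are reduced to explicit integrals. In $d=3$ these give the complete crossover from $t^{2/3}$ to $t^{1/2}$ subdiffusion on both sides of the transition. Without cutoff, the same scaling functions are shown to hold for three-dimensional interacting fluids in a matrix, where the nonlinear mode coupling only changes a time scale. For $d=2$ we obtain the localization length at low density.
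\end{abstract}

\section{Introduction}

A particle that moves through a frozen, disordered environment stops diffusing once the environment is dense enough. Such localization transitions are relevant to transport in porous solids, ion conductors and crowded cells \cite{HF13}. Their minimal model is the Lorentz gas (LG), a single tracer among randomly placed obstacles \cite{HFF06}. A finite density of interacting mobile particles leads to quenched-annealed mixtures \cite{K07,K09}.

The mode-coupling theory (MCT) \cite{Gbook} predicts continuous transitions for both models \cite{GLY81,K07}. Near these transitions its wave-number integrals become singular at long wavelengths. The singularity is regarded as a defect of the approximation, and numerical work usually removes it by an infrared cutoff $\delta$ \cite{K09}. One therefore needs to know how the predictions depend on $\delta$.

Schnyder, H\"ofling, Franosch and Voigtmann \cite{SHFV} addressed this question for a tracer in $d=3$, by formal expansions in two limiting cases. Let $\eps$ be the relative distance to the transition. For small cutoff they found a critical mean-squared displacement (MSD) $\delta r^2\sim t^{2/3}$ and a localization length $r_c\sim\eps^{-1}$. For large cutoff they found $t^{1/2}$ and $\eps^{-1/2}$. They located the crossover by equating the asymptotes and obtained its shape numerically. Later expansions for the LG, of the scattering function \cite{Spanner} and in general dimension \cite{JC15}, replace the memory kernel by its $q\to0$ limit, which removes the leading singularity. For quenched-annealed mixtures, the theory with cutoff has non-universal critical exponents \cite{K07}.

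The same singularity occurs in self-consistent theories of Anderson localization \cite{G81,VW82}. These lead to a scalar equation for a wave-number-independent kernel. The exponent $2/3$ in $d=3$ and the special roles of $d=2$ and $d=4$ are known from them.

Here we solve the wave-number-dependent theory throughout the critical region. We prove that for $d\ge3$ it reduces to one scalar equation, with an error bound independent of $\delta$, Eq.~\eqref{main}. This equation is solved in the time domain, Eqs.~\eqref{phi0}--\eqref{msd}, which gives the crossover curves in closed form, Eq.~\eqref{master}. The two regimes of Ref.~\cite{SHFV} are limiting cases. We then show that in $d=3$, without cutoff, the result survives nonlinear mode coupling, Eq.~\eqref{taunl}. Finally, we determine the localization length and the cutoff-induced threshold in $d=2$, Eq.~\eqref{twod}.

\section{Methods}\label{methods}

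The tagged-particle density correlator $\phi(q,t)$ obeys
\begin{equation}\label{eom}
\gamma\,\partial_t^2\phi(q,t)+\nu\,\partial_t\phi(q,t)+q^2\phi(q,t)
+\int_0^t m(q,t-t')\,\partial_{t'}\phi(q,t')\,dt'=0 ,
\end{equation}
with $\phi(q,0)=1$. For Newtonian dynamics $\gamma$ is the inverse squared thermal velocity and $\partial_t\phi(q,0)=0$. For Brownian dynamics $\gamma=0$. The friction $\nu>0$ is taken independent of $q$, as in Ref.~\cite{Spanner}. In a frozen matrix of density $\varrho$, the MCT kernel is \cite{SHFV}
\begin{equation}\label{kernel}
m(q,t)=\varrho\int_{p>\delta}\frac{d^dp}{(2\pi)^d}\,(\vec e_{\vec q}\cdot\vec k)^2v(k)\,\phi(p,t)
=\varrho\int_\delta^\infty dp\,p^{d-1}V(q,p)\,\phi(p,t),
\end{equation}
where $\vec k=\vec q-\vec p$, $\vec e_{\vec q}=\vec q/q$, and $V$ is defined by the angular integration. We assume that $v$ is continuous, positive almost everywhere, and bounded by $C(1+k)^{-d-1}$. This includes the LG with obstacles of radius $R=1$, where $v(k)=(2\pi/k)^dJ_{d/2}(k)^2$ \cite{JC15}.

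Then $V$ is bounded, continuous, and positive for $q,p>0$. With $S_d$ the area of the unit sphere divided by $(2\pi)^d$,
\begin{equation}\label{Vprop}
V(q,0)=S_d\,q^2v(q),\qquad V(0,p)=S_d\,p^2v(p)/d,\qquad V(q,p)\le C(q+p)^2 .
\end{equation}
Throughout, $0\le\delta\le1$, and $C,c$ are positive constants independent of $\delta$, $\eps$, wave number and time. The supremum norm is $\|\cdot\|$. We write $\simeq$ if a ratio tends to one, and $\asymp$ if it stays between $c$ and $C$. Until Sec.~\ref{sec2d} we take $d\ge3$.

Let $\tilde\phi(q,s)=\int_0^\infty e^{-st}\phi(q,t)\,dt$ for $s>0$, and put
\[
\eta=\nu s+\gamma s^2,\qquad \mu(q)=\eta+s\tilde m(q,s),\qquad f(q)=s\tilde\phi(q,s).
\]
Equations~\eqref{eom} and \eqref{kernel} become $f=\mu/(q^2+\mu)$ and
\begin{equation}\label{mu}
\mu=\eta+\varrho K\!\left[\frac{p^2\mu}{p^2+\mu}\right],\qquad
K[g](q)=\int_\delta^\infty dp\,p^{d-3}V(q,p)\,g(p).
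\end{equation}
The Laplace transform of the MSD is $2d/[s\mu(0)]$. Frequency enters Eq.~\eqref{mu} only through $\eta$, which acts as an external field in a static problem. For later use we allow $\eta$ to be a continuous function of $q$.

Splitting the $d$-dimensional integral into the regions $p<q/2$, $k<q/2$ and the remainder shows that $K[1](q)\le C/(1+q)$. The kernel of $K$, regarded as an integrable function of $p$, depends continuously on $q$. By the Arzel\`a--Ascoli theorem, $K$ is therefore compact on the bounded continuous functions. Also, $\|K[p^2/(p^2+L)]\|\to0$ as $L\to\infty$. Hence the right-hand side of Eq.~\eqref{mu} maps the set $0\le\mu\le L$ into itself for large $L$, and iteration from $\mu=0$ increases to a bounded solution.

Uniqueness follows from a standard concavity argument \cite{Kras}. Let $\mu_1,\mu_2$ be bounded non-negative solutions for fields $\eta_1\le\eta_2$, with $\inf\eta_2>0$. Let $\theta\le1$ be the largest number with $\theta\mu_1\le\mu_2$. Since $x/(p^2+x)$ is increasing and concave,
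\[
\mu_2\ge\eta_2+\theta(\mu_1-\eta_1)\ge\theta\mu_1+(1-\theta)\eta_2 ,
\]
which forces $\theta=1$. So the solution is unique and increases with $\eta$. In the same way it increases with $\varrho$ and decreases with $\delta$. Appendix~\ref{spectral} shows that it defines a correlator $\phi(q,t)$. The limit $m(q)=\lim_{\eta\to0}\mu(q)$ is the order parameter, and $r_c=m(0)^{-1/2}$ is the localization length.

\section{Results}

\subsection{Statics}\label{statics}

As in Ref.~\cite{SHFV}, we start from the linearized equation. By the Jentzsch--Krein--Rutman theorem \cite{Schaefer}, the spectral radius of a compact integral operator with positive kernel is an algebraically simple eigenvalue, with positive right and left eigenfunctions. We call this eigenvalue $1/\varrho_c$ and the eigenfunctions $h$ and $\hat h$. With $\av{g}=\int_\delta^\infty\hat h(p)g(p)\,dp$, we have and require
\begin{equation}\label{eigen}
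h=\varrho_cK[h],\qquad \av{g}=\varrho_c\av{K[g]},\qquad h(0)=1,\qquad \av{h}=1 .
\end{equation}
All these quantities depend on $\delta$, as does $\eps=\varrho/\varrho_c-1$.

The operator $K$ is norm-continuous in $\delta\in[0,1]$, and the eigenvalue is simple and isolated. Therefore $\varrho_c$, $h$, the functional $\av{\cdot}$ and the reduced resolvent are continuous in $\delta$ \cite{Kato}. In particular,
\begin{equation}\label{gap}
\|g-\av{g}h\|\le C\,\|g-\varrho_cK[g]\|
\end{equation}
holds with one constant for all $\delta$. Moreover, $\hat h(p)/p^{d-3}=\varrho_c\av{V(\cdot,p)}$ is bounded, positive and jointly continuous in $(\delta,p)$. We denote its value at $\delta=p=0$ by
\begin{equation}
b=\varrho_cS_d\av{p^2v(p)}\big|_{\delta=0}.
\end{equation}
Contracting the eigenvalue equation at cutoff $\delta$ with the left eigenfunction at cutoff $0$ gives $\varrho_c(0)/\varrho_c(\delta)=\int_\delta^\infty\hat h_0h_\delta\big/\int_0^\infty\hat h_0h_\delta$. Thus $b$ can be read off from the shift of the critical density,
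\begin{equation}\label{shift}
\varrho_c(\delta)/\varrho_c(0)-1\simeq b\,\delta^{d-2}/(d-2),\qquad\delta\to0 .
\end{equation}

An expansion in powers of $\mu$ forces a choice between small and large cutoff. We avoid it by keeping the singular integral intact. Define
\begin{equation}\label{Sigma}
\Sigma(M)=\av{\frac{Mh^2}{p^2+Mh}},\qquad \Psi(M)=M\,[\Sigma(M)-\eps].
\end{equation}
The function $\Sigma$ increases from $0$ to $1$, and $\Sigma(M)/M$ decreases. For $M\le1$,
\begin{equation}\label{Sprop}
\Sigma(M)\asymp M\Sigma'(M)\asymp\int_\delta^2\frac{M\,p^{d-3}\,dp}{p^2+M},\qquad
\left\|K\!\left[\frac{M}{p^2+M}\right]\right\|\le C\,\Sigma(M).
\end{equation}
Indeed, $h\asymp1$ and $\hat h\asymp p^{d-3}$ for $p\le2$. The range $p>2$ contributes $\Or(M)$, while the displayed integral is at least $cM$. The integrand of $M\Sigma'$ has an extra factor $p^2/(p^2+Mh)$, which is small only for $p<\sqrt M$. If that range is present, it contributes no more than a constant times the range $\sqrt M<p<2\sqrt M$.

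Since $p^2\mu/(p^2+\mu)=\mu-\mu f$, Eq.~\eqref{mu} and its contraction with $\hat h$ read
\begin{align}
\mu-\varrho_cK[\mu]&=\eta+\eps\varrho_cK[\mu]-\varrho K[\mu f],\label{split}\\
\av{\eta}+\eps\av{\mu}&=(1+\eps)\av{\frac{\mu^2}{p^2+\mu}}.\label{solv}
\end{align}
We evaluate these exact relations in four steps, assuming that $\sup\eta/\inf\eta$ stays bounded.

First, $N=\|\mu\|$ tends to zero as $\eps,\eta\to0$, uniformly in $\delta$. By comparison it suffices to consider constant $\eta$. Along any such sequence the solutions are bounded, so by compactness a subsequence has $\delta\to\delta_*$ and $\mu\to\mu_*$ uniformly. Equation~\eqref{solv} gives $\mu_*=0$ for $p>\delta_*$. Then $\mu\le\eta+\varrho K[\mu]$ gives $\mu_*=0$ everywhere.

Second, $\mu$ is nearly proportional to $h$. Put $\kappa=|\eps|+\Sigma(N)$, which is now small. We have $f\le N/(p^2+N)$, so Eq.~\eqref{Sprop} bounds $\|K[\mu f]\|$ and $\av{\mu f}$ by $CN\kappa$. Equation~\eqref{solv} then gives $\|\eta\|\le CN\kappa$. Thus the right-hand side of Eq.~\eqref{split} is $\Or(N\kappa)$, and Eq.~\eqref{gap} yields $\mu=\av{\mu}h+\Or(N\kappa)$. With $M=\mu(0)$, it follows that $N\asymp M$ and
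\begin{equation}\label{fact}
\mu=Mh+\Or(M\kappa),\qquad \kappa\asymp|\eps|+\Sigma(M).
\end{equation}

Third, we insert this in Eq.~\eqref{solv}. The derivative of $x^2/(p^2+x)$ lies between $0$ and $2x/(p^2+x)$. Replacing $\mu$ by $Mh$ on the right therefore costs $\Or(M\kappa\,\Sigma(M))$. Dividing by $M$, we get
\begin{equation}\label{H}
H(M)=\Or(\kappa^2),\qquad\text{where}\quad H(x)=\Sigma(x)-\eps-\av{\eta}/x .
\end{equation}

Fourth, we invert this relation. The increasing function $H$ has a unique zero $M_0$. For $M/2\le x\le2M$, Eq.~\eqref{Sprop} gives $xH'(x)\ge c\,[\Sigma(M)+\av{\eta}/M]$. By Eq.~\eqref{H} the bracket is also at least $|\eps|-C\kappa^2$. Hence $xH'(x)\ge c\kappa$, and $M_0=M[1+\Or(\kappa)]$.

We have proved the central estimate. \emph{For $|\eps|\le c$, $0<\eta\le c$ and all $0\le\delta\le1$,}
\begin{equation}\label{main}
\sup_q\left|\frac{\mu(q)}{M_0}-h(q)\right|\le C\,\big[\,|\eps|+\Sigma(M_0)\big],
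\qquad\text{\emph{where}}\quad \Psi(M_0)=\av{\eta}.
\end{equation}
No relation between $\eps$, $\eta$ and $\delta$ is required. The fourth step also shows that multiplying $\Sigma$ or $\av{\eta}$ by $1+o(1)$ changes $M_0$ only by a factor $1+o(1)$.

We may therefore replace $\Sigma$ by its asymptote for $M,\delta\to0$. For $d\le4$, the ratio $\Sigma/M$ diverges in this limit, so the integral concentrates at $p\to0$. For $d\ge5$ it converges to $B=\av{h^2/p^2}$. Thus, for any ratio $M/\delta^2$,
\begin{equation}\label{Sasy}
\Sigma(M)\simeq
\begin{cases}
b\sqrt M\,\arctan(\sqrt M/\delta), & d=3,\\
\tfrac12\,bM\ln[1/(\delta^2+M)], & d=4,\\
BM, & d\ge5 .
\end{cases}
\end{equation}
At fixed $\delta>0$, the last form holds in every dimension.

Now let $\eta\to0$ in Eq.~\eqref{main}, and put $\tau=\nu\av{1}$. For $\eps\le0$ the order parameter vanishes, and the diffusion coefficient is $D=\lim_{s\to0}s/\mu(0)=(|\eps|/\tau)[1+\Or(\eps)]$. For $\eps>0$ we get $m(q)=M_\infty[h(q)+\Or(\eps)]$, where $\Sigma(M_\infty)=\eps$. In $d=3$ this means
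\begin{equation}\label{rc}
\eps\simeq\frac{b}{r_c}\arctan\frac1{r_c\delta},\qquad\eps,\delta\to0 .
\end{equation}
The limits $r_c\simeq\pi b/2\eps$ for $\eps\gg b\delta$ and $r_c^2\simeq b/\eps\delta$ for $\eps\ll b\delta$ are the two static regimes of Ref.~\cite{SHFV}.

\subsection{Dynamical Scaling Functions}\label{dynamics}

Let $M_0(s)$ denote the positive root of $\Psi(M_0)=\tau s$. This equation is transcendental, but the transformation to the time domain can be done without solving it. With $\alpha(p)=p^2/h(p)$, an elementary integration gives
\begin{equation}\label{LK}
\Psi(M)=-\eps M+\av{\frac{hM^2}{\alpha+M}}
=-\eps M+\int_0^\infty\!dy\,\big(e^{-My}-1+My\big)\av{h\,\alpha^2e^{-\alpha y}}.
\end{equation}
This is a L\'evy--Khintchine formula. There is thus a process $X_t$ with stationary independent increments, $X_0=0$ and only downward jumps, such that $\E\,e^{MX_t}=e^{t\Psi(M)/\tau}$.

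Let $Y_t=\sup_{t'\le t}X_{t'}$, and let $T_y$ be the time of first passage above $y>0$. We use three classical facts about such processes \cite[Ch.~VII.1]{Bertoin}.
\begin{enumerate}
\item[(a)] $T_y$ is a subordinator (possibly killed) with $\E\,e^{-sT_y}=e^{-yM_0(s)}$. Hence $M_0(s)/s$ equals a constant plus the Laplace transform of a non-negative, non-increasing function $G(t)$. Here the constant is $\tau/(1-\eps)$.
\item[(b)] At an independent exponential time of rate $s$, $Y$ is exponentially distributed with rate $M_0(s)$.
\item[(c)] Kendall's identity holds: $t\,\Prob(T_y\in dt)\,dy=y\,\Prob(X_t\in dy)\,dt$.
\end{enumerate}

Consider $\phi_0(q,t)=\E\exp(-q^2Y_t)$. By (b), $s\tilde\phi_0=M_0/(q^2+M_0)$, which is the form that Eq.~\eqref{main} gives for $f$. Write $\phi_0=1-q^2\int_0^\infty e^{-q^2y}\,\Prob(T_y\le t)\,dy$ and use (c). The inverse Laplace transform of $(M+q^2)^{-2}$ is $ye^{-q^2y}$ for $y>0$ and zero otherwise. Therefore
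\begin{equation}\label{phi0}
\phi_0(q,t)=1-q^2\int_0^t\frac{dt'}{t'}\int\frac{dM}{2\pi i}\,\frac{e^{t'\Psi(M)/\tau}}{(M+q^2)^2}.
\end{equation}
Here and below the contour is a vertical line in the right half-plane, on which the integral converges absolutely.

Equation~\eqref{main} implies $\sup_q|f-M_0/(q^2+M_0)|\to0$ as $s,\eps\to0$. To see this, choose a small $q_0$. For $q\le q_0$ the ratio $\mu/M_0$ is close to one, and for $q>q_0$ both terms are $\Or(M_0/q_0^2)$. Appendix~\ref{tauber} transfers such estimates to the time domain, with the following result. \emph{As $t\to\infty$ and $\eps\to0$ in any manner, uniformly in $0\le\delta\le1$,}
\begin{equation}\label{time}
\sup_q|\phi(q,t)-\phi_0(q,t)|\to0,\qquad
m(q,t)=h(q)\,G(t)+o\big(M_0(1/t)\big).
\end{equation}
The first statement holds for every fixed $\gamma\ge0$, the second for Brownian dynamics.

The function $\phi_0$ is the scattering function of free diffusion run on the random clock $Y_t$. Since $\E X_t=-\eps t/\tau$, the clock advances linearly in the diffusive phase and eventually stops in the localized phase. Such time changes are familiar from fractional diffusion \cite{MS04}. Here the law of the clock is fixed by the MCT vertex through Eq.~\eqref{LK}.

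\subsection{Mean-Squared Displacement}

By (b), $\E Y_t$ has the Laplace transform $1/(sM_0)$. \emph{In the same limit as in Eq.~\eqref{time}, and for every fixed $\gamma\ge0$,} Appendix~\ref{tauber} and (c) give
\begin{equation}\label{msd}
\delta r^2(t)\simeq2d\,\E Y_t=2d\int_0^t\frac{dt'}{t'}\int\frac{dM}{2\pi i}\,\frac{e^{t'\Psi(M)/\tau}}{M^2}.
\end{equation}
This one formula covers the subdiffusive windows, the final diffusion and the final plateau.

For $d=3$ and $\delta\to0$ we can use the asymptote in Eq.~\eqref{Sasy}. It corresponds to $h=1$ and $\hat h=b$, so it has the form \eqref{LK} as well, with vanishing constant in (a). Introduce
\begin{equation}
\hat t=\frac{b\delta^3t}{\tau},\qquad \hat\eps=\frac{\eps}{b\delta},\qquad
\psi(x)=x^{3/2}\arctan\sqrt x-\hat\eps\,x .
\end{equation}
Substituting $M=\delta^2x$, we find $\delta r^2(t)\simeq6\,\delta^{-2}\mathcal R(\hat t\,)$, and $G$ in Eq.~\eqref{time} becomes $\delta^2\mathcal G(\hat t\,)$, where
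\begin{equation}\label{master}
\hat t\,\mathcal R'(\hat t\,)=\int\frac{dx}{2\pi i}\,\frac{e^{\hat t\psi(x)}}{x^2},\qquad
-\hat t\,\mathcal G'(\hat t\,)=\int\frac{dx}{2\pi i}\,e^{\hat t\psi(x)} .
\end{equation}
Here $\mathcal R(0)=0$, and $\mathcal G(\infty)$ is the largest non-negative zero of $\psi$.

To obtain the second formula, note that $\mathrm{Re}\,\psi(i\omega)\le-c\min(\omega^2,|\omega|^{3/2})$. The scaled process therefore has a continuous density $P(y,\hat t\,)\le C(\hat t^{-1/2}+\hat t^{-2/3})$. Let $\psi(x_0(s))=s$. Combining (a) and (c), differentiating with respect to $s$ and letting $y\to0$ shows that $x_0'(s)$ is the Laplace transform of $P(0,\hat t\,)$. By (a) it is also the transform of $-\hat t\,\mathcal G'$. The contour integral is the Fourier representation of $P(0,\hat t\,)$.

The master functions \eqref{master} depend only on $\hat\eps$, and not on the vertex. For $\hat\eps=0$, $\mathcal G$ is, up to the choice of scales, the master curve found numerically in Ref.~\cite{SHFV}. The corresponding $\mathcal R$ crosses over from $(\pi\hat t/2)^{2/3}/\Gamma(5/3)$ to $2(\hat t/\pi)^{1/2}$. By Eq.~\eqref{shift}, $\hat\eps=-1$ describes a calculation with cutoff performed at the cutoff-free critical density.

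Without cutoff, $\Psi/\tau$ becomes $aM^{3/2}-\eps M/\tau$, with $a=\pi b/2\tau$. We expand the exponential in Eq.~\eqref{msd} in powers of $\eps$ and use Hankel's integral for $1/\Gamma$. This gives an everywhere convergent series,
\begin{equation}\label{series}
\delta r^2(t)\simeq12\,(at)^{2/3}\sum_{n=0}^\infty\frac{(-z)^n}{n!\,(n+2)\,\Gamma\big((5-2n)/3\big)},
\qquad z=\frac{\eps t}{\tau(at)^{2/3}} .
\end{equation}
At $\eps=0$, $\phi_0$ is the Mittag-Leffler function $E_{2/3}(-q^2(at)^{2/3})$.

In higher dimensions at $\delta=0$, Eq.~\eqref{Sasy} and Karamata's Tauberian theorem \cite[Ch.~XIII.5]{Feller} give the critical MSD and the localization length as
\begin{equation}
\begin{aligned}
\delta r^2(t)&\simeq8\sqrt{bt\ln t/\pi\tau}, & r_c^2&\simeq(b/2\eps)\ln(1/\eps), & d&=4,\\
\delta r^2(t)&\simeq4d\sqrt{Bt/\pi\tau}, & r_c^2&\simeq B/\eps, & d&\ge5 .
\end{aligned}
\end{equation}
The cutoff thus affects the form of the leading laws only for $d\le4$.

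\subsection{Nonlinear Mode Coupling}\label{nonlinear}

For the collective correlator of a fluid in a matrix, the kernel \eqref{kernel} acquires a second term,
\begin{equation}\label{m2}
m_2(q,t)=\int d^3k\,U(q,k,p)\,\phi(k,t)\,\phi(p,t),\qquad 0\le U\le U_0\,q^2 .
\end{equation}
We consider $d=3$, $\delta=0$ and Brownian dynamics with a continuous friction $\nu(q)>0$. All wave numbers are restricted to a finite interval $[0,q_{\max}]$, in units where $q_{\max}\ge2$. The vertex $U$ is continuous. The linear vertex $V$ may be any continuous function that is positive for $q,p>0$ and does not vanish identically on either axis. On a finite interval, the proof of Eq.~\eqref{main} uses no more than this.

The quenched-annealed vertices, Eq.~(8) of Ref.~\cite{K09} multiplied by $q^2$, have these properties for smooth positive structure factors. In particular, $U$ contains the square of $\vec e_{\vec q}\cdot[\vec k\,c(k)+\vec p\,c(p)]=\Or(q)$, where $c(k)$ is the direct correlation function.

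As before, $1+\eps$ is the leading eigenvalue of the linear part. We assume that the transition is continuous, that is, $\phi(q,t)\to0$ for $q>0$ at $\eps=0$. The solutions are completely monotone in time and continuous in $\eps$ on finite time intervals (Appendix~\ref{spectral}). They satisfy Eq.~\eqref{mu} with the self-generated field
\begin{equation}
\eta(q)=s\,[\nu(q)+\tilde m_2(q,s)] .
\end{equation}
The task is to show that the bracket has a finite limit.

Define the non-increasing functions
\[
w(t)=\sup_qm_2(q,t),\qquad \bar w(t)=\frac1t\Big[\|\nu\|+\int_0^tw(t')\,dt'\Big].
\]
At $s=1/t$, monotonicity of $w$ gives $\eta\le2\bar w(t)$. Compare with the solution for this constant field, and use Eq.~\eqref{main} with $\Sigma(M)\asymp\sqrt M$. As long as $\bar w$ and $\eps$ are small, this yields $\|\mu\|\le C(\bar w^{2/3}+\eps^2)$. Monotonicity of $\phi$ gives $\phi(k,t)\le2f(k)\le2\|\mu\|/k^2$. Since $\int d^3k/(k^2p^2)=\pi^3/q$, we obtain the closed inequality
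\begin{equation}\label{boot}
w(t)\le C_1\big[\bar w(t)^{4/3}+\eps^4\big].
\end{equation}

At $\eps=0$ our assumption implies $w\to0$, and hence $\bar w\to0$. Fix a small $\theta$ with $C_1\theta^{1/3}\le1/8$. By continuity in $\eps$, there is a $t_0$ such that $\bar w(t_0)\le\theta$ for all small $\eps$. Equation~\eqref{boot} then applies for all $t\ge t_0$ and gives
\[
t\,\bar w'=w-\bar w\le-\tfrac78\,\bar w+C_1\eps^4 .
\]
Therefore $\bar w\le\theta(t_0/t)^{7/8}+2C_1\eps^4$. Inserting this in Eq.~\eqref{boot} yields $w\le C(t^{-7/6}+\eps^4)$.

Times beyond $t_1\ge t_0$ thus contribute at most $C(t_1^{-1/6}+\eps^4/s)$ to $\tilde m_2$. Earlier times are controlled by continuity. For $s\to0$ and $\eps^4/s\to0$, $\tilde m_2(q,s)$ hence converges uniformly in $q$ to the time integral of the critical kernel $m_2^c$, and Eq.~\eqref{main} applies.

\emph{Consequently, Eq.~\eqref{time} remains valid for $t\to\infty$ with $\eps^4t\to0$, if $\tau$ is replaced by the finite constant}
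\begin{equation}\label{taunl}
\tau'=\av{\nu+\int_0^\infty m_2^c(\cdot,t)\,dt}.
\end{equation}
This range contains the whole scaling region $t\sim|\eps|^{-3}$. At the transition $\tilde\phi\simeq\mu/(sq^2)$, so that for fixed $q>0$
\begin{equation}\label{univ}
\phi(q,t)\simeq\frac{h(q)}{q^2\,\Gamma(1/3)}\left(\frac{2\tau'}{\pi b\,t}\right)^{2/3}.
\end{equation}
On a wave-number grid, the critical exponent of a continuous MCT transition is at most $1/2$ and varies with the quadratic vertex \cite{Gbook,K07}. Equation~\eqref{univ} shows that in $d=3$ this non-universality is produced by the cutoff.

The assumption of a continuous transition is satisfied at least for small $U_0$. Indeed, at $\eps=0$ and $s\to0$ the same bounds give $\eta\le CU_0\min(1,\|m\|^2)$. Hence $\|m\|\le C\|\eta\|^{2/3}\le CU_0^{2/3}\|m\|$, which forces $m=0$.

\subsection{Two Dimensions}\label{sec2d}

We return to the linear kernel \eqref{kernel} and set $d=2$. For fixed $\delta>0$ the proof of Eq.~\eqref{main} still applies, with constants that depend on $\delta$. There is thus a continuous transition at some $\varrho_c(\delta)$. Reference~\cite{SHFV} notes that $\varrho_c\to0$ as $\delta\to0$, but gives no rate. For further analysis it refers to separate work that we have not seen.

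To confirm the vanishing, let $\chi$ be the indicator function of a compact interval of positive wave numbers on which $v>0$. For $q$ in this interval and $p\le p_0$, Eq.~\eqref{Vprop} and continuity give $V(q,p),V(p,q)\ge c$. Hence $K^2[\chi]\ge c\ln(p_0/\delta)\,\chi$, and contraction with $\hat h$ gives $\varrho_c^{-2}\ge c\ln(p_0/\delta)$. The existence and comparison arguments of Sec.~\ref{methods} hold at $\delta=0$ too, because $f\le1$. The cutoff-free theory is therefore localized at every density.

Consider now any nonzero static solution,
\begin{equation}\label{stat2}
m(q)=\varrho\int_\delta^\infty dp\,p\,V(q,p)f(p),\qquad f=\frac{m}{p^2+m},
\end{equation}
in the limit $\varrho\to0$. Put $N=\|m\|$, $M=m(0)$ and $I=\int_\delta^1pf\,dp$. The integral $\int_1^\infty V\,dp/p$ is bounded in $q$. Thus $N\le C\varrho(I+N)$, and so $N\le C\varrho I$. Also $I\le\frac N2\ln[(1+N)/(\delta^2+N)]$. Together these imply $\delta^2+N\le Ce^{-c/\varrho}$.

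Split the integral in Eq.~\eqref{stat2} at $p=\varrho$. The range $p>\varrho$ contributes at most $CN\ln(1/\varrho)=o(I)$, both to this integral and to $I$. Hence
\[
m(q)=\varrho I\,[V(q,0)+o(1)].
\]
This leading term vanishes at $q=0$, so for $q\le\varrho$ we iterate once more. The range $p<\varrho$ now contributes $\Or(\varrho^3I)$ to $m(q)$, by Eq.~\eqref{Vprop}. For $p>\varrho$ we have $f\simeq m/p^2$ and $V\le C\min(p^2,1/p)$. Dominated convergence gives, uniformly for $q\le\varrho$,
\begin{equation}
m(q)\simeq A\varrho^2I,\qquad
A=\int_0^\infty\frac{dp}{p}\,V(0,p)V(p,0)=\frac1{8\pi^2}\int_0^\infty dp\,p^3v(p)^2 .
\end{equation}
Finally, $I\simeq\int_\delta^\varrho Mp\,dp/(p^2+M)\simeq\frac M2\ln[1/(\delta^2+M)]$, because $\delta^2+M$ is exponentially small. Eliminating $I$, we arrive at
\begin{equation}\label{twod}
\ln\frac1{\sqrt{\delta^2+r_c^{-2}}}\simeq\frac1{A\varrho^2}.
\end{equation}

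For the LG, $\int_0^\infty J_1(p)^4\,dp/p=1/\pi^2$ gives $A=2R^4$. Setting $\delta=0$, or letting $\varrho$ decrease to $\varrho_c(\delta)$, we obtain
\begin{equation}
\ln(r_c/R)\simeq\frac1{2\varrho^2R^4},\qquad
\varrho_c(\delta)R^2\simeq\frac1{\sqrt{2\ln(1/\delta R)}} .
\end{equation}
The density enters squared because $V(0,0)=0$: two long-wavelength modes couple only through an intermediate microscopic one. A nonzero MCT threshold computed in $d=2$, such as that of Ref.~\cite{JC15}, is therefore a property of the numerical scheme.

\section{Conclusions}

Near the localization transition in $d\ge3$, the tagged-particle MCT is governed by the single function $\Psi$, with an error that is controlled for all cutoffs at once. In $d=3$ and for small $\delta$, the MSD follows a master function of $b\delta^3t/\tau$ and $\eps/b\delta$. The two material constants $b$ and $\tau$ come from the linear eigenvalue problem, so the effect of a cutoff can be predicted without solving the equations of motion. Without cutoff, the three-dimensional scaling functions extend to interacting fluids in a matrix.

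The time-domain results are limit statements without a rate. For the memory kernel the error is additive, so they do not determine its far tail in the diffusive phase. The nonlinear theory has been treated only for Brownian dynamics, bounded wave numbers and $\delta=0$. All results concern the MCT equations. The transition of the LG itself is controlled by void percolation and has different exponents \cite{HFF06}.

\appendix
\section{Spectral Representation and Inertia}\label{spectral}

A complete Bernstein function has the form $c_1\eta+\int_{[0,\infty)}P(d\lambda)\,\eta/(\eta+\lambda)$, with $c_1\ge0$ and a positive measure $P$. This class is closed under sums, composition and pointwise limits, and the reciprocal of a nonzero member is a Stieltjes function \cite[Ch.~7]{SSV}. The iteration of Sec.~\ref{methods} therefore shows that $\mu(q)$ and $f(q)$ belong to it as functions of the constant field $\eta$. Since $f\to1$ and $1/\mu\to0$ for $\eta\to\infty$,
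\[
f(q)=\int P_q(d\lambda)\,\frac{\eta}{\eta+\lambda},\qquad
\frac1{\mu(0)}=\int\frac{n(d\lambda)}{\eta+\lambda}.
\]
Here $P_q$ is a probability measure and $n$ is a positive measure. Neither depends on $\gamma$. Inserting $\eta=\nu s+\gamma s^2$ gives
\begin{equation}\label{rep}
\phi(q,t)=\int P_q(d\lambda)\,y_\lambda(t),\qquad
\delta r^2(t)=2d\int n(d\lambda)\,\frac{1-y_\lambda(t)}{\lambda},
\end{equation}
where $\gamma\ddot y_\lambda+\nu\dot y_\lambda+\lambda y_\lambda=0$ with the initial conditions of $\phi$. For $\gamma=0$ we have $y_\lambda=e^{-\lambda t/\nu}$. Then $\phi$ and $m$ are completely monotone, and the MSD is increasing and concave.

For $\gamma>0$, fix a small $\lambda_0$. If $\lambda\ge\lambda_0$, then $|y_\lambda|\le(1+\nu t/2\gamma)e^{-rt}$ with a rate $r>0$ that depends only on $\lambda_0$, $\nu$ and $\gamma$. If $\lambda<\lambda_0$, then $y_\lambda=e^{-r_1t}+\Or(\lambda)$ with $r_1=(\lambda/\nu)[1+\Or(\lambda)]$. Using $\lambda/(1-e^{-\lambda t/\nu})\le\lambda+\nu/t$, and letting first $t\to\infty$ and then $\lambda_0\to0$, we find
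\[
\sup_{\lambda>0}\left|\frac{1-y_\lambda(t)}{1-e^{-\lambda t/\nu}}-1\right|\to0,\qquad t\to\infty .
\]
By Eq.~\eqref{rep}, inertia changes $\phi$ by $o(1)$ and the MSD by a factor $1+o(1)$, uniformly in $q$, $\varrho$ and $\delta$.

For the nonlinear theory we use the iteration of G\"otze and Sj\"ogren \cite{GS95}. The integrated equation of motion is
\[
\nu(q)[\phi(q,t)-1]+q^2\int_0^t\phi(q,t')\,dt'+\int_0^tm(q,t-t')[\phi(q,t')-1]\,dt'=0 .
\]
Start from $\phi^{(0)}=1$, and let $\phi^{(j+1)}$ solve this linear equation with the kernel computed from $\phi^{(j)}$. If the kernel is completely monotone, then $\mu$ and $f$ are complete Bernstein functions of $s$. So every iterate is completely monotone, with values in $[0,1]$. On such functions the kernel is bounded and Lipschitz continuous. On finite time intervals, Gronwall's inequality then gives
\[
\|\phi^{(j+1)}-\phi^{(j)}\|(t)\le C\int_0^t\|\phi^{(j)}-\phi^{(j-1)}\|(t')\,dt',
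\]
with $C$ depending on the interval. The iterates therefore converge. The same estimate gives uniqueness and continuous dependence on the vertices.

\section{Passage to the Time Domain}\label{tauber}

Let $A_j(u)$ and $B_j(u)$ be non-negative monotone functions on $u>0$, with $A_j$ convex or concave. Suppose that for each $s>0$ their Laplace transforms are bounded in $j$ and differ by $o(1)$. Then $A_j(1)-B_j(1)\to0$.

Indeed, monotonicity and the bound on the transforms make both sequences locally bounded. By Helly's theorem, every subsequence has a further subsequence along which the functions converge pointwise to some $A$ and $B$, and along which the transforms converge. By the continuity theorem for Laplace transforms \cite[Ch.~XIII.1]{Feller}, the measures $A_j\,du$ and $B_j\,du$ have the same limit, so $A=B$ almost everywhere. Since $A$ is convex or concave, it is continuous. Since $B$ is monotone, $A=B$ everywhere.

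By Appendix~\ref{spectral} it suffices to treat $\gamma=0$. Take any sequences $t_j\to\infty$, $\eps_j\to0$, $\delta_j$ and $q_j$, and put $M_j=M_0(1/t_j)$. We apply the above to three pairs:
\[
\begin{array}{ll}
A_j(u)=\phi(q_j,t_ju), & B_j(u)=\phi_0(q_j,t_ju),\\[2pt]
A_j(u)=m(q_j,t_ju)/M_j,\qquad & B_j(u)=h(q_j)\,G(t_ju)/M_j,\\[2pt]
A_j(u)=M_j\,\delta r^2(t_ju), & B_j(u)=2d\,M_j\,\E Y_{t_ju}.
\end{array}
\]
The function $M_0$ is increasing and concave, so $M_0(s/t_j)/M_j$ lies between $\min(1,s)$ and $\max(1,s)$. The transforms are therefore bounded. Their differences vanish by Eq.~\eqref{main} and because $\tau s/M_0(s)=\Sigma(M_0)-\eps\to0$. The first two pairs give Eq.~\eqref{time}.

For the third pair, concavity gives $A_j(u)\le A_j(1)\max(1,u)$. Hence $2A_j(1)\ge\tilde A_j(1)\to2d$. The vanishing difference is thus a vanishing relative error, which is Eq.~\eqref{msd}. The argument uses $M_0$ only up to a factor $1+o(1)$, so it also covers Eqs.~\eqref{master} and \eqref{series} and Sec.~\ref{nonlinear}.

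\end{document}
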